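\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lattices with Torsion in Baumslag-Solitar Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{dm,dn}$, with $m$ and $n$ coprime, be the combinatorial model of the Baumslag-Solitar group $BS(dm,dn)$. Verma proved that the torsion-free lattices in $\Aut(X_{dm,dn})$ form one commensurability class exactly when no prime $p\leq d$ divides $mn$. We extend this to all uniform lattices, and show that the same condition holds if and only if every uniform lattice is virtually torsion-free. When it fails, we find infinitely many commensurability classes of vertex-transitive lattices, and we determine the finite solvable groups that can embed in every finite index subgroup of a uniform lattice. For every $d\geq 2$ there are also continuum many commensurability classes of non-uniform lattices.
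\end{abstract}

\maketitle

\section{Introduction}

This paper studies lattices, with or without torsion, in the automorphism group of the Baumslag-Solitar complex $X_{dm,dn}$. Throughout, $d,m,n$ are positive integers and $\gcd(m,n)=1$. Forester \cite{For24} discovered that these groups can contain incommensurable uniform lattices. He asked for which parameters incommensurable lattices exist, and whether there are uniform lattices that are not virtually torsion-free \cite[Questions 9.1 and 9.2]{For24}.

For torsion-free lattices, the first question was answered in \cite{Ver24}.

\begin{theorem}[Verma]\label{verma}
The torsion-free uniform lattices in $\Aut(X_{dm,dn})$ form one abstract commensurability class if no prime $p\leq d$ divides $mn$, and infinitely many classes otherwise.
\end{theorem}

On the second question, Verma's dissertation \cite{Ver25} describes the structure of uniform lattices and exhibits one in $\Aut(X_{8,16})$ that is not virtually torsion-free. Thus torsion cannot always be removed by passing to a finite index subgroup. Our main result drops the torsion-free hypothesis from Theorem \ref{verma} and decides the second question for all parameters.

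\begin{theorem}\label{main}
For $G=\Aut(X_{dm,dn})$ the following are equivalent:
\begin{enumerate}
\item no prime $p\leq d$ divides $mn$;
\item any two uniform lattices in $G$ are commensurable up to conjugacy;
\item any two uniform lattices in $G$ are abstractly commensurable;
\item every uniform lattice in $G$ is virtually torsion-free;
\item the vertex-transitive lattices in $G$ lie in finitely many abstract commensurability classes.
\end{enumerate}
\end{theorem}

For trees, the analogue of (2) is the extension of Leighton's theorem \cite{Lei82} due to Bass and Kulkarni \cite{BK90}, and the analogue of (4) always holds \cite{KPS73}. For products of trees, Hughes \cite{Hug22} showed that (4) can fail.

When (1) fails, we obtain the following examples.

\begin{theorem}\label{examples}
Suppose a prime $p\leq d$ divides $mn$. For every $k\geq 2$ there is a vertex-transitive lattice $\Gamma_k$ in $\Aut(X_{dm,dn})$ whose vertex stabilizers are isomorphic to $(\Z/p)^k$ and lie in every finite index subgroup of $\Gamma_k$. These lattices are pairwise abstractly incommensurable, and none is virtually torsion-free.
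\end{theorem}

None of these commensurability classes occurs in Theorem \ref{verma}. They also behave differently: their covolumes tend to zero, and each contains a lattice with the same covolume as $BS(dm,dn)$. Torsion-free lattices of bounded covolume lie in finitely many classes, since their quotients have boundedly many cells.

Next we ask how much torsion can be unavoidable. Call a finite group \emph{persistent} in $\Gamma$ if it embeds in every finite index subgroup of $\Gamma$.

\begin{theorem}\label{persistent}
Suppose the smallest prime divisor $p$ of $mn$ satisfies $p\leq d$.
\begin{enumerate}
\item If $p=d$, a finite group is persistent in some uniform lattice in $\Aut(X_{dm,dn})$ if and only if it is a $p$-group.
\item If $p<d$, a finite solvable group is persistent in some uniform lattice in $\Aut(X_{dm,dn})$ if and only if all prime divisors of its order are at most $d$. The condition on the order is necessary for non-solvable groups too.
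\end{enumerate}
\end{theorem}

So in case (2) there is unavoidable torsion at every prime up to $d$, whether or not it divides $mn$. For $d\leq4$ the theorem covers all finite groups, by Burnside's $p^aq^b$ theorem. For $d\geq5$ and $p<d$ we do not classify the non-solvable persistent groups, but we show that solvability cannot be omitted from the statement (Proposition \ref{wreath}).

Finally, we drop the uniformity hypothesis as well.

\begin{theorem}\label{nonuniform}
If $d=1$, all lattices in $\Aut(X_{dm,dn})$ are commensurable. If $d\geq2$, there are $2^{\aleph_0}$ abstract commensurability classes of non-uniform lattices.
\end{theorem}

The closest earlier result is that of Farb and Hruska \cite{FH06}, who found uncountably many commensurability classes of non-uniform lattices for biregular trees.

\subsection{Methods}
A uniform lattice is virtually the fundamental group of a finite graph of finite-by-cyclic groups. In Section \ref{sec:compatible} we divide each of these groups by a central translation and take the largest normal subgroup whose order involves only primes dividing $mn$. If those primes are all at least $d$, these subgroups agree along the edges, and we obtain a virtually free quotient of the lattice. This step replaces the covers of $p$-unimodular labeled graphs in \cite{Ver24}, which concern cyclic vertex groups. In Section \ref{sec:leighton} we deduce that (1) implies (2) in Theorem \ref{main}.

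Theorem \ref{examples} is proved in Section \ref{sec:examples}, in two cases:
\begin{description}
\item[\rm Case I] $p<d$;
\item[\rm Case II] $p=d$.
\end{description}
Both use an observation familiar from the study of finite quotients of Baumslag-Solitar groups \cite{Mes72}: if $a^m$ and $a^n$ are conjugate in a finite group, then the order of $a$ is prime to $mn$. We combine it with a shift of coordinates in $(\Z/p)^k$, as in the towers of tree lattices of \cite{BK90}. Theorems \ref{persistent} and \ref{nonuniform} are proved in Sections \ref{sec:persistent} and \ref{sec:nonuniform}. The proofs do not use Theorem \ref{verma}.

\section{Preliminaries}

Our references are \cite{For24} for the complexes and \cite{Ser80} for graphs of groups.

Two groups are \emph{abstractly commensurable} if they have isomorphic finite index subgroups. Two subgroups of a group are \emph{commensurable up to conjugacy} if they have conjugate finite index subgroups. The $p$-adic valuation is written $\nu_p$.

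For a set of primes $\sigma$, a \emph{$\sigma$-group} is a finite group whose order has all its prime divisors in $\sigma$. The largest normal $\sigma$-subgroup of a finite group $Q$ is denoted $O_\sigma(Q)$. It is characteristic, and so by induction it contains every subnormal $\sigma$-subgroup of $Q$.

\subsection{The $2$-complex $X_{dm,dn}$}
Take the presentation complex of $\langle a,t : t^{-1}a^{dm}t=a^{dn}\rangle$ and cut its $2$-cell into $d$ equal cells by edges parallel to $t$. The universal cover is $X=X_{dm,dn}$. It has the following properties.
\begin{enumerate}
\item[(X1)] There is a tree $T$ such that $X$ consists of disjoint oriented lines $L_v$, one for each vertex $v$ of $T$, and a strip joining $L_v$ to $L_w$ for each edge $e$ of $T$ with endpoints $v,w$. We denote the strip by $e$ too.
\item[(X2)] Each strip is directed. A strip from $L_v$ to $L_w$ is a bi-infinite row of $2$-cells, separated by edges called \emph{rungs}, which run from $L_v$ to $L_w$. Each cell has $m$ edges on $L_v$ and $n$ edges on $L_w$, and the orientations of the two lines agree across the strip.
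\item[(X3)] Exactly $d$ rungs start, and exactly $d$ rungs end, at each vertex of $X$.
\end{enumerate}
Put $\mu(v,e)=m$ if $e$ starts at $v$, and $\mu(v,e)=n$ if $e$ ends at $v$. The rungs of $e$ meet $L_v$ in a residue class modulo $\mu(v,e)$. Two strips are \emph{parallel at $v$} if both start or both end at $v$, and their rungs meet $L_v$ in the same set. By (X3), there are $m$ outgoing and $n$ incoming parallel classes at $v$, each consisting of $d$ strips.

\begin{lemma}\label{unique}
Any two complexes satisfying \textup{(X1)--(X3)} are isomorphic, by a map preserving orientations and directions.
\end{lemma}

\begin{proof}
Start with an orientation-preserving isomorphism between a line of each complex. It matches the parallel classes along these lines. Choose a bijection between each pair of matched classes. The map then extends uniquely over these strips, and hence over the lines on their far sides. At each new line one strip has already been matched. Complete this to bijections of the parallel classes and continue. No conflict arises, because $T$ is a tree.
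\end{proof}

Reversing all directions exchanges $m$ and $n$, so a given prime divisor of $mn$ may be assumed to divide $m$.

\subsection{Lattices and stabilizers}
Let $G=\Aut(X)$ be the group of combinatorial automorphisms. It acts transitively on vertices, with compact open stabilizers. A subgroup $\Gamma$ is discrete if and only if its vertex stabilizers are finite. We normalize its covolume as
\[
\Vol(\Gamma)=\sum_{[x]\in X^{(0)}/\Gamma}1/|\Gamma_x|.
\]
A discrete subgroup is a lattice if and only if this sum is finite, and a uniform lattice if and only if $X/\Gamma$ is compact \cite[1.5--1.6]{BL01}.

If $d=1$, then $G$ is discrete \cite[Theorem 4.8]{For24}, so its lattices are its finite index subgroups, and all our statements are immediate. \emph{From now on $d\geq2$.}

A rung lies in two $2$-cells, while an edge of a line lies in $d(m+n)>2$ of them. Hence $G$ permutes the lines and the strips, and acts on $T$. If $mn>1$, then $m\neq n$, so $G$ also preserves directions and permutes parallel classes. Let $G^+$ be the finite index subgroup preserving the orientations of the lines and the bipartition of $T$. It acts on $T$ without inversions.

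Let $\Gamma\leq G^+$ be a uniform lattice. For a vertex or edge $x$ of $T$, let $\tau_x\colon\Gamma_x\to\Z$ record the amount of translation, counted in edges for a line and in $2$-cells for a strip. Thus
\[
\tau_v=\mu(v,e)\,\tau_e\quad\text{on }\Gamma_e .
\]
The image of $\tau_x$ is nonzero by cocompactness. Its kernel $F_x$ is the pointwise stabilizer of the line or strip, and is finite. Every finite subgroup of $\Gamma$ fixes a vertex $v$ of $T$, and so lies in $F_v$.

\begin{lemma}\label{finite}
If $mn>1$, then $F_v$ has a subnormal series whose factors embed in $\Sym(d)$. In particular, all prime divisors of $|F_v|$ are at most $d$.
\end{lemma}

\begin{proof}
An automorphism fixing a line pointwise preserves each parallel class along that line. If it preserves one of these strips, it fixes the strip pointwise. List the parallel classes at all vertices of $T$ as $P_1,P_2,\dots$, in order of distance from $v$. Let $K_i\leq F_v$ be the subgroup fixing all strips of $P_1,\dots,P_i$ pointwise, with $K_0=F_v$. Then $K_{i-1}$ fixes the line of $P_i$ pointwise, so it acts on $P_i$ with kernel $K_i$. The $K_i$ have trivial intersection, so one of them is trivial.
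\end{proof}

\subsection{Lattices from graphs of groups}
Our graphs of groups are connected. In a directed graph of groups, an edge $e$ from $v$ to $w$ comes with monomorphisms $\alpha_e$ and $\omega_e$ from its group to the groups at $v$ and $w$. In the fundamental group, $t_e^{-1}\alpha_e(g)t_e=\omega_e(g)$, and $t_e=1$ for $e$ in a chosen maximal tree. For a directed graph of finite groups $F_x$, set
\[
\deg^+(v)=\sum_{e\text{ starts at }v}[F_v:\alpha_e(F_e)],\qquad
\deg^-(v)=\sum_{e\text{ ends at }v}[F_v:\omega_e(F_e)].
\]
We call it \emph{$d$-regular} if both numbers equal $d$ at every vertex.

The next proposition is a routine extension of Forester's construction of torsion-free lattices \cite{For24}; compare also \cite{Ver25}.

\begin{proposition}\label{realize}
Let $\Gamma$ be the fundamental group of a directed graph of groups $\Gamma_x$. Suppose that there are epimorphisms $\tau_x\colon\Gamma_x\to\Z$ with finite kernels $F_x$ such that
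\begin{enumerate}
\item $\tau_v\alpha_e=m\tau_e$ and $\tau_w\omega_e=n\tau_e$ for each edge $e$ from $v$ to $w$;
\item the graph of finite groups $F_x$ is $d$-regular.
\end{enumerate}
Then $\Gamma$ acts on $X$, with vertex set $\bigsqcup_v\Gamma/F_v$ and rung set $\bigsqcup_e\Gamma/\alpha_e(F_e)$. Every finite subgroup of $\Gamma$ is conjugate into some $F_v$. If the action is faithful, for instance if some $F_v$ is trivial, then $\Gamma$ is discrete in $G$ with covolume $\sum_v1/|F_v|$, and it is cocompact exactly when the graph is finite.
\end{proposition}

\begin{proof}
Choose $a_x\in\Gamma_x$ with $\tau_x(a_x)=1$. On the stated vertex set, join $gF_v$ to $ga_vF_v$. This gives one oriented line for each coset $g\Gamma_v$. For $e$ from $v$ to $w$, let the rung $g\alpha_e(F_e)$ run from $gF_v$ to $gt_eF_w$. By (1), the rung $g\alpha_e(a_eF_e)$ runs from $ga_v^mF_v$ to $gt_ea_w^nF_w$, and we attach a $2$-cell between these two rungs. This gives one strip for each coset $g\alpha_e(\Gamma_e)$.

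The incidence graph of lines and strips is the Bass-Serre tree, so (X1) and (X2) hold. The numbers of rungs starting and ending at $gF_v$ are $\deg^+(v)$ and $\deg^-(v)$, so (X3) holds. By Lemma \ref{unique} this complex is $X$, and $\Gamma$ acts on it by left multiplication. A finite subgroup is conjugate into some $\Gamma_v$, hence into $F_v$. The last assertion follows from the description of the vertex set.
\end{proof}

\subsection{Persistent subgroups}
A group and a finite index subgroup of it have the same persistent finite groups. Hence the class of persistent groups is an invariant of abstract commensurability.

The \emph{finite residual} $\Res(\Gamma)$ is the intersection of all finite index subgroups of $\Gamma$. Equivalently, it is the normal subgroup of elements that are trivial in every finite quotient. Every finite subgroup of $\Res(\Gamma)$ is persistent in $\Gamma$.

\section{Compatible subgroups and virtually free quotients}\label{sec:compatible}

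In this section $\Gamma\leq G^+$ is a uniform lattice, and $x$ ranges over the vertices and edges of $T$. We construct finite index subgroups of $\Gamma$ with prescribed line stabilizers.

\begin{definition}
A family of finite index subgroups $N_x\trianglelefteq\Gamma_x$ is \emph{compatible} if $N_{gx}=gN_xg^{-1}$ for all $g\in\Gamma$, and $N_e=N_v\cap\Gamma_e$ whenever $v$ is an endpoint of $e$.
\end{definition}

\begin{lemma}\label{glue}
For every compatible family there is a finite index subgroup $\Gamma'\leq\Gamma$ with $\Gamma'\cap\Gamma_x=N_x$ for all $x$.
\end{lemma}

\begin{proof}
Write $\Gamma$ as the fundamental group of a graph of groups on the finite graph $T/\Gamma$. By compatibility, the quotients $\Gamma_x/N_x$ form a graph of finite groups with injective edge maps. Let $\Pi$ be its fundamental group. The quotient maps induce a homomorphism $\Gamma\to\Pi$ whose kernel meets $\Gamma_x$ in $N_x$. The fundamental group of a finite graph of finite groups has a free normal subgroup of finite index \cite{KPS73}. Such a subgroup of $\Pi$ meets the finite image of each $\Gamma_x$ trivially, so its preimage is the required $\Gamma'$.
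\end{proof}

\begin{lemma}\label{central}
There are central elements $z_x\in\Gamma_x$ of infinite order, with $z_{gx}=gz_xg^{-1}$ for all $g\in\Gamma$, such that
\[
z_v\in\Gamma_e\quad\text{and}\quad z_e=z_v^{\mu(v,e)}
\]
whenever $v$ is an endpoint of $e$.
\end{lemma}

\begin{proof}
The center of $\Gamma_x\cong F_x\rtimes\Z$ has finite index, say $c_x$. If $g,h\in\Gamma_x$ and $\tau_x(g)=\tau_x(h)$, then $g^{c_x}$ and $h^{c_x}$ are central and differ by an element of $F_x$. Hence $g^{c_x|F_x|}=h^{c_x|F_x|}$.

There are finitely many orbits of $x$. So we can choose a common multiple $r>0$ of $(dm+dn)!$ and all the numbers $c_x|F_x|$, and an integer $M>0$ lying in the image of every $\tau_x$. Choose $y_x\in\Gamma_x$ with $\tau_x(y_x)=M$, and put $z_x=y_x^r$. This element is central in $\Gamma_x$ and does not depend on the choice of $y_x$, which gives the equivariance. Since $(dm+dn)!$ divides $r$, the element $z_v$ preserves every strip at $v$. Finally, $y_e$ and $y_v^{\mu(v,e)}$ have the same image under $\tau_v$, so their $r$-th powers agree.
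\end{proof}

Let $\sigma$ be the set of prime divisors of $mn$. Define $N_x$ by
\begin{equation}\label{Nx}
N_x/\langle z_x\rangle=O_\sigma\bigl(\Gamma_x/\langle z_x\rangle\bigr).
\end{equation}

\begin{theorem}\label{compatible}
If every prime in $\sigma$ is at least $d$, then the family \eqref{Nx} is compatible.
\end{theorem}

\begin{proof}
Equivariance is clear. Let $v$ be an endpoint of $e$, and put $\mu=\mu(v,e)$. If $mn=1$, then $N_v=\langle z_v\rangle=\langle z_e\rangle=N_e$, and we are done. Assume $mn>1$.

The group $\langle z_v\rangle/\langle z_e\rangle$ has order $\mu$, so it is a central $\sigma$-subgroup of $\Gamma_e/\langle z_e\rangle$. Therefore $z_v\in N_e$ and
\[
N_e/\langle z_v\rangle=O_\sigma\bigl(\Gamma_e/\langle z_v\rangle\bigr).
\]
Since $(N_v\cap\Gamma_e)/\langle z_v\rangle$ is a normal $\sigma$-subgroup of $\Gamma_e/\langle z_v\rangle$, we get $N_v\cap\Gamma_e\leq N_e$.

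For the other inclusion, let $P$ be the parallel class of $e$ at $v$. Its stabilizer in $\Gamma_v$ is the normal subgroup $D=\tau_v^{-1}(\mu\Z)$. Let $K$ be the kernel of the action of $D$ on $P$. Then $z_v\in K\leq\Gamma_e\leq D$, and $\Gamma_e/K$ embeds in $\Sym(d-1)$. No prime in $\sigma$ divides $(d-1)!$, so $N_e\leq K$. Thus
\[
N_e\trianglelefteq K\trianglelefteq D\trianglelefteq\Gamma_v .
\]
It follows that $N_e/\langle z_v\rangle$ is a subnormal $\sigma$-subgroup of $\Gamma_v/\langle z_v\rangle$, and so $N_e\leq N_v$.
\end{proof}

\begin{corollary}\label{upper}
If $d$ is the smallest prime divisor of $mn$, then $\Gamma$ has a finite index subgroup in which every finite subgroup has order a power of $d$.
\end{corollary}

\begin{proof}
Let $\Gamma'$ be given by Theorem \ref{compatible} and Lemma \ref{glue}. A finite subgroup of $\Gamma'$ lies in some $N_v\cap F_v$. This group embeds in $N_v/\langle z_v\rangle$, so it is a $\sigma$-group. By Lemma \ref{finite}, the only prime in $\sigma$ that can divide its order is $d$.
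\end{proof}

\section{The Leighton property for lattices with torsion}\label{sec:leighton}

We will compare every uniform lattice with
\[
\Lambda=\langle a,t_1,\dots,t_d : t_i^{-1}a^mt_i=a^n\ \ (1\leq i\leq d)\rangle .
\]
By Proposition \ref{realize}, this is a torsion-free vertex-transitive lattice in $G$.

A \emph{coloring} of $X$ assigns to each strip a direction satisfying (X2) and a color in $\{1,\dots,d\}$, so that exactly one rung of each color starts, and exactly one ends, at each vertex. The directions are forced unless $m=n=1$.

\begin{lemma}\label{coloring}
A subgroup of $G^+$ that preserves a coloring is conjugate in $G$ to a subgroup of $\Lambda$.
\end{lemma}

\begin{proof}
The letters $t_1,\dots,t_d$ give a coloring preserved by $\Lambda$. An automorphism that preserves this coloring and the orientations of the lines, and fixes a vertex, is trivial. Since $\Lambda$ is vertex-transitive, it is the full group of automorphisms preserving these data.

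In any coloring, each parallel class has exactly one strip of each color. Matching strips by color in the proof of Lemma \ref{unique} therefore gives an orientation-preserving automorphism of $X$ carrying any coloring to the one above.
\end{proof}

\begin{theorem}\label{rigid}
Suppose no prime $p\leq d$ divides $mn$. Then every uniform lattice in $G$ has a finite index subgroup that is conjugate to a finite index subgroup of $\Lambda$.
\end{theorem}

\begin{proof}
We may assume that the lattice $\Gamma$ lies in $G^+$. By Theorem \ref{compatible} and Lemma \ref{glue}, it has a finite index subgroup $\Gamma'$ whose stabilizers in $T$ are the groups $N_x$ of \eqref{Nx}. We show that $\Gamma'$ preserves a coloring. First assume $mn>1$.

\smallskip
\emph{Claim 1. If an element of $N_v$ preserves a parallel class at $v$, then it preserves each strip of that class.}

Since $z_v$ preserves all strips at $v$, the stabilizer of the class in $N_v$ acts on it through a $\sigma$-subgroup of $\Sym(d)$. All primes in $\sigma$ exceed $d$, so this subgroup is trivial.

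\smallskip
Define $l(x)>0$ by $\tau_x(N_x)=l(x)\Z$. This function takes finitely many values.

\smallskip
\emph{Claim 2. Every $l(v)$ is prime to $mn$.}

Let $v$ be an endpoint of $e$, and put $\mu=\mu(v,e)$. Claim 1 gives $N_e=N_v\cap\tau_v^{-1}(\mu\Z)$, so $\mu\,l(e)=\lcm(l(v),\mu)$. Let $q$ be a prime dividing $m$, and hence not $n$. For an edge $e$ from $v$ to $w$ we obtain
\[
\nu_q(l(w))=\nu_q(l(e))=\max\{\nu_q(l(v))-\nu_q(m),\,0\}.
\]
Choose $w$ with $\nu_q(l(w))$ maximal, and any edge ending at $w$. If the maximum were positive, then $\nu_q(l(v))$ would be larger. So $q$ divides no $l(v)$. The argument for primes dividing $n$ is symmetric.

\smallskip
By Claim 2, $N_v$ permutes the $m$ outgoing classes at $v$ transitively. By Claim 1, each $N_v$-orbit of outgoing strips then contains exactly one strip from each of these classes. The same holds for incoming strips. In particular, each vertex of the finite graph $A=T/\Gamma'$ has $d$ outgoing and $d$ incoming edges.

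If $mn=1$, then $N_v=\langle z_v\rangle$ preserves all $2d$ strips at $v$, so $A=T/\Gamma'$ is a $2d$-regular graph. Direct its edges along an Eulerian circuit, and redirect the strips accordingly. The conclusions of the previous paragraph now hold in this case too.

We finish with the usual coloring argument for regular graphs. Split each vertex of $A$ into a source and a sink. The resulting bipartite multigraph is $d$-regular, so by K\"onig's theorem it is a disjoint union of $d$ perfect matchings. This colors the edges of $A$ so that each vertex has one outgoing and one incoming edge of each color. Lift the colors to the strips. Each parallel class then has one strip of each color, so we have a $\Gamma'$-invariant coloring. By Lemma \ref{coloring}, a conjugate of $\Gamma'$ lies in $\Lambda$. It has finite index there because it is cocompact.
\end{proof}

\section{Examples of incommensurable lattices using persistent subgroups}\label{sec:examples}

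In this section and the next, $p\leq d$ is a prime dividing $mn$. We assume that $p\mid m$, so that $p\nmid n$.

Let $\mathcal F$ be a $d$-regular graph of finite groups $F_x$. For each edge $e$, from $v$ to $w$ say, choose $s_e\in F_v$ centralizing $\alpha_e(F_e)$. Put $\Gamma_x=F_x\times\langle a_x\rangle$, with $a_x$ of infinite order, and extend the edge maps by
\begin{equation}\label{twist}
\alpha_e(a_e)=a_v^m s_e,\qquad \omega_e(a_e)=a_w^n .
\end{equation}
These maps are monomorphisms, and Proposition \ref{realize} applies, with $\tau_x$ the projection to $\langle a_x\rangle$. We denote the fundamental group by $\Gamma(\mathcal F,s)$. An edge is \emph{untwisted} if $s_e=1$.

\begin{lemma}\label{kill}
Suppose that $\mathcal F$ is finite, that every $s_e$ has $p$-power order, and that every vertex has an untwisted incoming edge. Then every $s_e$ lies in the finite residual of $\Gamma(\mathcal F,s)$.
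\end{lemma}

\begin{proof}
Work in a finite quotient, and let $o(v)$ be the $p$-adic valuation of the order of $a_v$. For an untwisted edge from $v$ to $w$, the elements $a_v^m$ and $a_w^n$ are conjugate. Hence
\[
o(w)=\max\{o(v)-\nu_p(m),\,0\}.
\]
Applying this at a vertex $w$ where $o$ is maximal shows that $o$ vanishes everywhere.

Now let $e$ be any edge from $v$ to $w$. The element $a_v^ms_e$ is conjugate to $a_w^n$, so its order is prime to $p$. It commutes with $a_v^m$, whose order is also prime to $p$. Thus the order of $s_e$ is prime to $p$, and $s_e$ is trivial in the quotient.
\end{proof}

Fix $k\geq2$, and let $F=(\Z/p)^k$, with basis $x_1,\dots,x_k$.

\subsection{The lattices in Case I}
Suppose $p<d$. Let $\Gamma_k$ be the multiple HNN extension of $F\times\langle a\rangle$ with stable letters $t,t_1,\dots,t_{d-p}$ and relations
\begin{align*}
t^{-1}x_it&=x_{i+1}\quad(1\leq i<k), & t^{-1}(a^mx_k)t&=a^n,\\
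t_j^{-1}x_it_j&=x_i\quad(1\leq i\leq k), & t_j^{-1}a^mt_j&=a^n .
\end{align*}
The loop $t$ contributes $p$ to each degree, and each loop $t_j$ contributes $1$. So $\Gamma_k$ is of the form $\Gamma(\mathcal F,s)$ for a $d$-regular graph with one vertex. The loop $t_1$ is untwisted, so Lemma \ref{kill} gives $x_k\in\Res(\Gamma_k)$.

\subsection{The lattices in Case II}
Suppose $p=d$. Now there is no room for a second loop, and we let $a$ act nontrivially on $F$ instead. Let $V=F\rtimes\langle a\rangle$, where $a$ has infinite order and
\[
a^{-1}x_1a=x_1x_2,\qquad a^{-1}x_ia=x_i\quad(2\leq i\leq k).
\]
Then $a^p$, and hence $a^m$, is central in $V$. The subgroups $\langle x_1,\dots,x_{k-1},a^m\rangle$ and $\langle x_2,\dots,x_k,a^n\rangle$ are therefore both isomorphic to $(\Z/p)^{k-1}\times\Z$. Let $\Gamma_k$ be the HNN extension of $V$ with relations
\[
t^{-1}x_it=x_{i+1}\quad(1\leq i<k),\qquad t^{-1}a^mt=a^n .
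\]
Both degrees equal $p=d$, so Proposition \ref{realize} applies.

In a finite quotient, $a^m$ and $a^n$ have the same order, so the order of $a$ is prime to $p$. Then $a$ is a power of $a^p$ and commutes with $x_1$. Hence $x_2\in\Res(\Gamma_k)$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{examples}]
In both cases $\Gamma_k$ acts transitively on the vertices of $X$, and $F$ is a vertex stabilizer. The kernel $K$ of the action fixes every rung, so $K\leq\langle x_1,\dots,x_{k-1}\rangle$. If $K\leq\langle x_j,\dots,x_{k-1}\rangle$, then $K=t^{-1}Kt\leq\langle x_{j+1},\dots,x_k\rangle$, and so $K\leq\langle x_{j+1},\dots,x_{k-1}\rangle$. By induction $K$ is trivial, and $\Gamma_k$ is a uniform lattice.

The $x_i$ are all conjugate in $\Gamma_k$, and one of them lies in $\Res(\Gamma_k)$. Thus $F\leq\Res(\Gamma_k)$, and $\Gamma_k$ is not virtually torsion-free. Every finite subgroup is conjugate into $F$, so the largest order of a persistent group in $\Gamma_k$ is $p^k$. This distinguishes the $\Gamma_k$ up to abstract commensurability.
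\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rigid}, (1) implies (2). Clearly (2) implies (3). Condition (3) implies (4), because $\Lambda$ is torsion-free, and it implies (5), because vertex-transitive lattices are uniform. If (1) fails, then (4) and (5) both fail by Theorem \ref{examples}.
\end{proof}

\begin{remark}
We have $\Vol(\Gamma_k)=p^{-k}$. Reducing the exponent sum of $t$ modulo $p^k$ gives a subgroup of covolume $1$, which is the covolume of $BS(dm,dn)$. The smallest example, in $\Aut(X_{4,2})$, is
\[
\langle a,t,x,y : x^2=y^2=[x,y]=[a,y]=1,\ a^{-1}xa=xy,\ t^{-1}xt=y,\ t^{-1}a^2t=a\rangle .
\]
\end{remark}

\section{Classifying persistent subgroups}\label{sec:persistent}

\subsection{Lattices containing a given tree of groups}
We use a standard doubling trick. Let $\mathcal F$ be a directed graph of finite groups with $\deg^\pm(v)\leq d$ for all $v$, and with strict inequality somewhere. Take a second copy of $\mathcal F$ with all directions reversed, and write $v'$ for the copy of $v$. Add $d-\deg^+(v)$ edges from $v$ to $v'$ and $d-\deg^-(v)$ edges from $v'$ to $v$, each with group $F_v$ and identity edge maps. The result is connected and $d$-regular. We call it the \emph{double} of $\mathcal F$.

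\begin{proposition}\label{tree}
Let $\mathcal D$ be a finite undirected tree of finite groups. Suppose that each edge group has index at most $d$ in both adjacent vertex groups, and that some vertex group is trivial. Then there are a uniform lattice $\Gamma\leq G$ and a homomorphism $\pi_1(\mathcal D)\to\Gamma$, injective on the vertex groups, that maps every vertex group which is a cyclic $p$-group into $\Res(\Gamma)$.
\end{proposition}

\begin{proof}
Replace each vertex $v$ of valence $r$ by a zigzag
\[
v_0\leftarrow u_1\rightarrow v_1\leftarrow\cdots\leftarrow u_r\rightarrow v_r ,
\]
with all vertex and edge groups equal to $F_v$. Attach the $r$ original edges at $v_1,\dots,v_r$, one at each. Subdivide each original edge $e$ by a midpoint with group $F_e$, and direct both halves towards the midpoint. The fundamental group is unchanged. Every degree is now at most $2$ or equal to an index in $\mathcal D$, so it is at most $d$.

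Let $\mathcal F$ be the double of this directed tree. Whenever $F_v$ is a nontrivial cyclic $p$-group, let $s_e$ generate it, where $e$ is the edge $u_1\to v_0$ in the first copy. Leave all other edges untwisted. The vertex $v_0$ receives $d-1\geq1$ untwisted edges from $v_0'$, so Lemma \ref{kill} applies to $\Gamma=\Gamma(\mathcal F,s)$. Since some vertex group of $\mathcal F$ is trivial, $\Gamma$ is a uniform lattice. A maximal tree of $\mathcal F$ containing the first copy gives the required homomorphism.
\end{proof}

Call a subgroup $V$ of a finite group $W$ \emph{accessible} if there is a chain $W=W_0\geq\dots\geq W_r=V$ with all indices at most $d$. We view such a chain as a path of groups, in which the edge joining $W_i$ to $W_{i+1}$ carries $W_{i+1}$.

\begin{lemma}\label{involutions}
Suppose $p<d$. Let $W$ be a finite group, and let $I$ be a nonempty set of involutions of $W$, each generating an accessible subgroup. Then the normal closure of $I$ in $W$ is persistent in some uniform lattice in $G$.
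\end{lemma}

\begin{proof}
Start with a vertex carrying $W$. For each $u\in I$, attach a path of groups descending to $\langle u\rangle$ and then to the trivial group.

If $p$ is odd, we attach more. In $\mathrm{SL}_2(p)$, let $B$, $\Delta$ and $U$ be the upper triangular, diagonal and upper unitriangular subgroups. Form the tree of groups given by the inclusions
\[
\{\pm1\}\leq\Delta\leq B\leq\mathrm{SL}_2(p),\qquad U\leq B .
\]
The indices are $(p-1)/2$, $p$, $p+1$ and $p-1$, all at most $d$. For each $u\in I$, attach a copy of this tree by identifying its vertex $\{\pm1\}$ with the vertex $\langle u\rangle$.

Let $\Gamma$ be given by Proposition \ref{tree}. If $p=2$, then each $u$ lies in $\Res(\Gamma)$. If $p$ is odd, then each copy of $U\cong\Z/p$ lies in $\Res(\Gamma)$. The conjugates of $U$ generate $\mathrm{SL}_2(p)$, so again $u=-1$ lies in $\Res(\Gamma)$. Since $\Res(\Gamma)$ is normal, it contains the normal closure of $I$ in $W$.
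\end{proof}

\begin{lemma}\label{solvable}
Let $W$ be a finite solvable group whose order has no prime divisor greater than $d$. Then every involution $u\in W$ generates an accessible subgroup.
\end{lemma}

\begin{proof}
Each chief factor of $W$ is a vector space over a field of prime order at most $d$. As $u^2=1$, the action of $u$ on it is triangularizable. So a chief series refines to a chain $W=M_0\geq\dots\geq M_r=1$ of subgroups normalized by $u$, with indices at most $d$. The subgroups $M_i\langle u\rangle$ form the required chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{persistent}]
For necessity, we may replace a lattice by its intersection with $G^+$. Corollary \ref{upper} then gives the condition in (1), and Lemma \ref{finite} gives the condition in (2).

For sufficiency in (1), let $F$ be a finite $p$-group. All its subgroups are accessible. Start with a vertex carrying $F$, and for each $f\in F$ attach a path of groups descending to $\langle f\rangle$. By Proposition \ref{tree}, $F$ embeds in the finite residual of a uniform lattice.

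For sufficiency in (2), let $F$ be solvable, with all prime divisors of $|F|$ at most $d$. Choose an elementary abelian $2$-group $E$ with $|E|>|F|$, and let $W=F^E\rtimes E$ be the regular wreath product. By Lemmas \ref{involutions} and \ref{solvable}, the normal closure $N$ of $E$ in $W$ is persistent in some uniform lattice. It remains to embed $F$ in $N$.

For $f\in F$ and $u\in E$, let $f_u\in F^E$ have entry $f$ at $u$ and trivial entries elsewhere. For fixed $f$, the elements $f_u$ are conjugate under $E$, so they are equal modulo $N$. Choose $J\subset E$ with $|J|=|F|$. Then $f\mapsto\prod_{u\in J}f_u$ is an injective homomorphism. Its image lies in $N$, because $f^{|F|}=1$.
\end{proof}

\subsection{Non-solvable groups}
If $p<d$, then $\Sym(d)$ is persistent in some uniform lattice, by Lemma \ref{involutions} applied to a transposition. One might expect the same for every finite subgroup of a uniform lattice. This is false.

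\begin{proposition}\label{wreath}
Let $d\geq5$. The group $H=\Alt(d)\wr\Z/2$ embeds in a uniform lattice in $G$, but is persistent in none.
\end{proposition}

\begin{proof}
The trivial subgroup of $H$ is accessible, so the first assertion follows from Proposition \ref{tree}.

Suppose a group $C$ acts by automorphisms on a finite group $F$. Each factor of a $C$-composition series of $F$ is a direct power of a simple group. Let $\Omega(F)$ be the $C$-set of simple direct factors isomorphic to $\Alt(d)$, taken over all factors of the series. By the Jordan-H\"older theorem for groups with operators, $\Omega(F)$ is well defined up to isomorphism, and
\[
\Omega(F)\cong\Omega(K)\sqcup\Omega(F/K)
\]
for every $C$-invariant normal subgroup $K$. Refining the series shows that the construction commutes with restriction to a subgroup of $C$.

Let $\Gamma\leq G^+$ be a uniform lattice. The group $\Gamma_x$ acts on $F_x$ by conjugation. Let $N_x$ now denote the kernel of its action on $\Omega(F_x)$. We claim that this equivariant family is compatible. For an edge $e$ at $v$, let $K$ be the kernel of the action of $F_v$ on the parallel class of $e$. Then $K\leq F_e$, and $\Gamma_e$ normalizes $K$. By comparing orders, $F_v/K\leq\Sym(d)$ has at most one composition factor $\Alt(d)$, and $F_e/K\leq\Sym(d-1)$ has none. So the $\Gamma_e$-sets $\Omega(F_v)$ and $\Omega(F_e)$ differ by at most a fixed point. Hence $N_v\cap\Gamma_e=N_e$, as claimed.

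Let $\Gamma'$ be given by Lemma \ref{glue}, and suppose that $H\leq\Gamma'$. Then $H\leq N_v\cap F_v$ for some $v$. Take an $H$-composition series of $F_v$. The base group $\Alt(d)^2$ is a minimal normal subgroup of $H$, so each term of the series contains it or meets it trivially. It therefore embeds in some factor $S^j$, with $S$ simple. Then $\Alt(d)$ embeds in $S$. By Lemma \ref{finite}, $S$ is a section of $\Sym(d)$, so $S\cong\Alt(d)$. Now $H$ permutes the $j$ simple factors transitively, and also trivially because $H\leq N_v$. Hence $j=1$, which is absurd.
\end{proof}

\section{Non-uniform lattices}\label{sec:nonuniform}

Here $d\geq2$, and $m,n$ are arbitrary coprime positive integers. We use the double and the construction \eqref{twist}, neither of which involves the prime $p$.

\begin{lemma}\label{cusp}
Let $U$ be a countably infinite, locally finite $2$-group. There is a non-uniform lattice in $G$, of covolume $4$, that contains $U$ and whose finite subgroups all embed in $U$.
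\end{lemma}

\begin{proof}
Write $U$ as the union of a chain $U_0<U_1<\cdots$ with $|U_i|=2^i$. Form a ray of groups with vertex groups $U_i$, and with an edge carrying $U_i$ from vertex $i+1$ to vertex $i$. All degrees are at most $2$. Let $\mathcal F$ be the double, and let $\Gamma=\Gamma(\mathcal F,s)$ with every edge untwisted. Since $U_0$ is trivial, Proposition \ref{realize} shows that $\Gamma$ is a non-uniform lattice of covolume $2\sum_{i\geq0}2^{-i}=4$, and that each finite subgroup embeds in some $U_i$. A maximal tree containing the ray gives an embedding of $U$ in $\Gamma$.
\end{proof}

For $k\geq3$, consider the non-abelian $2$-group
\[
M_k=\langle x,y : x^{2^k}=y^2=1,\ y^{-1}xy=x^{1+2^{k-1}}\rangle .
\]
Its center and its Frattini subgroup both equal $\langle x^2\rangle$, which has index $4$. So all its proper subgroups are abelian. Since its center is cyclic, it has a unique minimal normal subgroup.

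\medskip
\textbf{The lattice $\Gamma_S$.} For a nonempty set $S\subseteq\{3,4,\dots\}$, let $U_S$ be the restricted direct product of countably infinitely many copies of $M_k$ for each $k\in S$. Let $\Gamma_S$ be the lattice given by Lemma \ref{cusp} for $U_S$.

\begin{proposition}\label{detect}
For $k\geq3$, the group $M_k$ is persistent in $\Gamma_S$ if and only if $k\in S$.
\end{proposition}

\begin{proof}
If $M_k$ embeds in $\Gamma_S$, then it embeds in a finite product of groups $M_j$ with $j\in S$. Some projection is nontrivial on the unique minimal normal subgroup of $M_k$, and is therefore injective. Its image is non-abelian, so it is all of $M_j$. Hence $k=j\in S$.

Conversely, let $k\in S$, and let $\phi\colon\Gamma_S\to Q$ be a homomorphism to a finite group. There are only finitely many homomorphisms $M_k\to Q$. So $\phi$ restricts to the same homomorphism $\psi$ on $|Q|$ of the direct factors $M_k$ of $U_S$. On the diagonal copy of $M_k$ in the product of these factors, $\phi$ is given by $g\mapsto\psi(g)^{|Q|}=1$. Thus every finite index normal subgroup of $\Gamma_S$, and hence every finite index subgroup, contains a copy of $M_k$.
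\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniform}]
For $d=1$ the group $G$ is discrete, so all its lattices are commensurable. For $d\geq2$, Proposition \ref{detect} shows that the $2^{\aleph_0}$ lattices $\Gamma_S$ are pairwise abstractly incommensurable. There cannot be more classes than this, since every lattice in $G$ is countable.
\end{proof}

\end{document}
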